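\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vprod}[1]{\left\langle #1 \right\rangle}
\newcommand{\ptmatrix}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the Weil bound]{A short proof of the Weil bound for
Kloosterman sums attached to the Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

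\begin{abstract}
Andersen, Anderson, and Woodall established a Weil bound for the Kloosterman sums
$S_{\alpha,\beta}(m,n,c)$ attached to an even lattice of odd rank. We give a short
proof in which the primes dividing the determinant need no separate treatment.
A Galois conjugation reduces the problem to Kloosterman sums with the theta
multiplier, and a Gauss sum in one variable bounds those. The argument also removes
a coprimality hypothesis and gives a constant independent of the rank. Together
with Weil's classical estimate, the same reduction covers even rank.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(x)=e^{2\pi ix}$ and $e_c(x)=e(x/c)$. The classical Kloosterman sum is
\[
    S(m,n,c)=\sum_{d(c)^\times} e_c(m\bar d+nd),
\]
where $d$ runs over the units modulo $c$ and $d\bar d\equiv 1\pmod c$. By work of
Weil \cite{weil} (see \cite[Corollary~11.12]{IK}), it satisfies
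\begin{equation}\label{eq:weil}
    |S(m,n,c)|\leq \tau(c)(m,n,c)^{\frac12}c^{\frac12}
\end{equation}
for all $m,n\in\Z$ and $c\geq 1$, with $\tau$ the divisor function.

Andersen, Anderson, and Woodall \cite{AAW} found an analogue of \eqref{eq:weil} for
the Weil representation. Let $L$ be an even lattice of rank $g$ and determinant
$\Delta$, with quadratic form $q$ and dual lattice $L'$. Write $\rho_{\alpha\beta}$,
for $\alpha,\beta\in L'/L$, for the matrix coefficients of its Weil representation
(see Section~\ref{sec:background}). For $c\geq1$ and integers $m,n$ with
\begin{equation}\label{eq:mn}
    \tfrac{m}{2\Delta}\in\Z+q(\alpha),\qquad \tfrac{n}{2\Delta}\in\Z+q(\beta),
\end{equation}
the sums in question are
\begin{equation}\label{eq:def}
    S_{\alpha,\beta}(m,n,c)=e^{-\pi ik/2}\sum_{d(c)^\times}
    \overline{\rho_{\alpha\beta}(\tilde\gamma)}\,e_{2\Delta c}(ma+nd).
\end{equation}
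In each term $(c,d)$ is completed to a matrix $\gamma=\ptmatrix abcd\in\SL_2(\Z)$,
whose metaplectic lift is $\tilde\gamma=(\gamma,\sqrt{cz+d})$. The weight
$k\in\frac g2+\Z$ does not affect the absolute value.

We give a new proof of their bound in the following slightly stronger form. As
usual $\omega(c)$ counts the distinct prime factors of $c$, and $1$ is regarded as a
fundamental discriminant.

\begin{theorem}\label{thm:main}
Let $g$ be odd and assume \eqref{eq:mn}. If $m=m_0v^2$ with $v\in\Z$ and
$(-1)^{(g-1)/2}m_0$ a fundamental discriminant, then for all $c\geq 1$ and
$\epsilon>0$,
\begin{equation}\label{eq:main}
    S_{\alpha,\beta}(m,n,c)\ll_\epsilon |\Delta|^{\frac12+\epsilon}\,
    2^{\omega(c)}\,2^{\omega((v,c))}\,(m_0n,c)^{\frac12}c^{\frac12}.
\end{equation}
\end{theorem}

\begin{remark*}
Since $2^{\omega((v,c))}\leq\tau((v,c))$, this contains \cite[Theorem~1.1]{AAW}.
That theorem assumes in addition that $(v,\Delta)=1$, and its constant has the shape
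$|\Delta|^{Ag}$.
\end{remark*}

The proof takes as known only Shintani's formula for $\rho_{\alpha\beta}$, which is
also the starting point of \cite{AAW}, and textbook facts about quadratic characters
and Gauss sums. In particular it does not use \eqref{eq:weil}. If we do use
\eqref{eq:weil}, we obtain the bound in even rank anticipated in a remark of
\cite{AAW}.

\begin{theorem}\label{thm:even}
Let $g$ be even and assume \eqref{eq:mn}. For all $c\geq1$ and $\epsilon>0$,
\[
    S_{\alpha,\beta}(m,n,c)\ll_\epsilon |\Delta|^{\frac12+\epsilon}\,
    \tau(c)(m,n,c)^{\frac12}c^{\frac12}.
\]
\end{theorem}

Section~\ref{sec:identity} states an identity that removes the lattice from
\eqref{eq:def}, along with an estimate for the sums that remain, and derives both
theorems. Section~\ref{sec:background} lists the standard facts we need. The
identity and the estimate are proved in Section~\ref{sec:proofs}.

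\section{The reduction identity}\label{sec:identity}

We first recall how such sums have been treated before. Let
$\chi_Q=\left(\frac Q\cdot\right)$ be the Kronecker symbol, and let $\ep_d$ be $1$ or
$i$ according as $d\equiv1$ or $3\pmod 4$. For a positive multiple $M$ of $4$, the
Kloosterman sum with the theta multiplier is
\[
    K(m,n,M)=\sum_{d(M)^\times}\ep_d\,\chi_M(d)\,e_M(m\bar d+nd).
\]
Kohnen \cite[Proposition~5]{kohnen} expressed divisor sums of these, in the plus
space, as sums over the roots of a quadratic congruence. The method of \cite{AAW} is
to extend Kohnen's identity to every lattice of odd rank. This takes an evaluation of
Gauss sums in $g+1$ variables modulo prime powers, in several cases, and a study of
the number of points on a quadric modulo powers of the bad primes. Williams
\cite{williams} follows a similar plan for powers of the eta multiplier. The diagonal
case of \eqref{eq:def} also occurs in the theory of Jacobi forms. There B\"ocherer
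and Kohnen \cite{BK} and Bringmann \cite{bringmann} estimate it by factoring the
modulus and diagonalizing the quadratic form locally.

An upper bound does not require this local information. It is enough to know that
$\rho_{\alpha\beta}(\tilde\gamma)$ is a quadratic character of $d$ times \emph{some}
bounded function of bounded period. This leads to the following identity. Throughout
the paper we put
\[
    P=8|\Delta|,
\]
and $\varphi$ is Euler's function.

\begin{theorem}\label{thm:identity}
Fix $\alpha,\beta\in L'/L$, an integer $c\geq1$, and a sign $\eta=\pm1$. If $g$ is
odd, there are complex numbers $\lambda_j$ with
$\sum_{j(P)}|\lambda_j|\leq\varphi(P)^{-1/2}$ such that
\begin{equation}\label{eq:identity}
    S_{\alpha,\beta}(m,n,c)=\sum_{j(P)}\lambda_j\,K(4\eta m,\,4\eta n+jc,\,Pc)
\end{equation}
for all $m,n$ satisfying \eqref{eq:mn}. If $g$ is even, the same statement holds with
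the classical sum $S$ in place of $K$.
\end{theorem}

\begin{remark*}
Reducing Kloosterman sums with a multiplier system to classical sums is an old idea;
see Knopp and Smart \cite{KS} and Parson \cite{parson}. The Galois action on the Weil
representation, which performs the reduction here, was used for other purposes by
McGraw \cite{mcgraw}, and has a counterpart in conformal field theory \cite{CG}. It
lets us avoid the closed formulas for $\rho_{\alpha\beta}$ due to Scheithauer
\cite{scheithauer} and Str\"omberg \cite{stromberg}.
\end{remark*}

Let $R(y,M)=\#\{x \bmod M: x^2\equiv y\pmod M\}$. The sums on the right of
\eqref{eq:identity} are controlled by this counting function.

\begin{proposition}\label{prop:theta}
Let $M$ be a positive multiple of $8$ and let $D$ be a fundamental discriminant. For
all $v,n\in\Z$,
\[
    |K(Dv^2,n,M)|\leq\sqrt{M/2}\sum_{u\mid(2v,M)}\mu(u)^2\,R(Dn,M/u).
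\]
\end{proposition}

\begin{remark*}
For $n\equiv0,1\pmod4$ an estimate of this kind follows from Kohnen's identity. We
prove the proposition directly by T\'oth's method for Sali\'e sums \cite{toth}, which
Duke \cite{duke} and Jenkins \cite{jenkins} applied to the case $D=1$ of that
identity. To allow every $D$, we take the Gauss sum to the modulus $DM$.
\end{remark*}

Granting these two results, we deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{AAW}, we need the standard estimate
\begin{equation}\label{eq:R}
    R(y,M)\leq 2^{\omega(M)+1}(y,M)^{\frac12}\qquad(y\in\Z,\ M\geq1).
\end{equation}
To check it, consider a prime power $p^r$ and put $p^h=(y,p^r)$. If $h=r$, the roots
are the $p^{\lfloor r/2\rfloor}$ multiples of $p^{\lceil r/2\rceil}$. If $h<r$ and
there is a root, then $h$ is even and each root is $p^{h/2}x'$, where $x'$ is
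determined modulo $p^{r-h/2}$ and is a square root of the unit $y/p^h$ modulo
$p^{r-h}$. A unit has at most two square roots (four if $p=2$), and each has
$p^{h/2}$ lifts. The Chinese remainder theorem now gives \eqref{eq:R}.

Apply Theorem~\ref{thm:identity} with $\eta=(-1)^{(g-1)/2}$. Then $D=\eta m_0$ is
fundamental and $4\eta m=D(2v)^2$, so Proposition~\ref{prop:theta} yields
\[
    |S_{\alpha,\beta}(m,n,c)|\leq\Big(\frac{Pc}{\varphi(P)}\Big)^{\frac12}
    \max_{j}\sum_{u\mid(4v,Pc)}\mu(u)^2\,R(4m_0n+jDc,\,Pc/u).
\]
A prime factor of $(4v,Pc)$ divides $P$ or $(v,c)$, so there are at most
$2^{\omega(P)+\omega((v,c))}$ squarefree $u$. Also
$(4m_0n+jDc,Pc)\leq P(4m_0n,c)\leq 4P(m_0n,c)$. By \eqref{eq:R} we conclude that
\[
    |S_{\alpha,\beta}(m,n,c)|\leq\frac{4^{\omega(P)+1}P}{\varphi(P)^{1/2}}\,
    2^{\omega(c)}\,2^{\omega((v,c))}\,(m_0n,c)^{\frac12}c^{\frac12}.
\]
The first factor is $\ll_\epsilon|\Delta|^{1/2+\epsilon}$.
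\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Take $\eta=1$ in Theorem~\ref{thm:identity} and apply \eqref{eq:weil} to each term.
Since $\tau(Pc)\leq\tau(P)\tau(c)$ and $(4m,4n+jc,Pc)\leq4P(m,n,c)$, the bound holds
with the constant $2\tau(P)P\varphi(P)^{-1/2}\ll_\epsilon|\Delta|^{1/2+\epsilon}$.
\end{proof}

\section{Background}\label{sec:background}

\subsection{Lattices and the Weil representation}

The lattice $L$ carries a nondegenerate symmetric bilinear form $\vprod{\cdot,\cdot}$
of signature $(b^+,b^-)$, and $q(x)=\frac12\vprod{x,x}$ is integral on $L$. The dual
$L'$ consists of the vectors of $L\otimes\Q$ that pair integrally with $L$. As $L'/L$
has order $|\Delta|$, we have
\begin{equation}\label{eq:level}
    \Delta x\in L,\qquad \Delta\vprod{x,y}\in\Z,\qquad 2\Delta q(x)\in\Z
    \qquad(x,y\in L').
\end{equation}

The metaplectic group $\Mp_2(\Z)$ has the generators $T=(\ptmatrix1101,1)$ and
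$S=(\ptmatrix0{-1}10,\sqrt z)$. In the Weil representation $\rho_L$ they act
unitarily on the standard basis of $\C[L'/L]$ by
\[
    \rho_L(T)\e_\beta=e(q(\beta))\e_\beta,\qquad
    \rho_L(S)\e_\beta=\kappa\sum_{\alpha\in L'/L}e(-\vprod{\alpha,\beta})\e_\alpha,
    \qquad \kappa=\frac{e_8(b^--b^+)}{\sqrt{|\Delta|}}.
\]
The number $\rho_{\alpha\beta}(\tilde\gamma)$ is the coefficient of $\e_\alpha$ in
$\rho_L(\tilde\gamma)\e_\beta$. The cyclotomic field
\[
    F=\Q(e(1/P))
\]
contains $e(1/8)$ and $\sqrt{|\Delta|}$, hence $\kappa$, and by \eqref{eq:level} it
contains all the entries of $\rho_L(T)$ and $\rho_L(S)$. Therefore
\begin{equation}\label{eq:field}
    \rho_{\alpha\beta}(\tilde\gamma)\in F\quad\text{and}\quad
    |\rho_{\alpha\beta}(\tilde\gamma)|\leq1\qquad\text{for all }\gamma\in\SL_2(\Z).
\end{equation}

For $\gamma=\ptmatrix abcd$ with $c>0$, Shintani's formula
(\cite[Proposition~1.6]{shintani}; see also \cite[Proposition~1.1]{bruinier}) reads
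\begin{equation}\label{eq:shintani}
    \rho_{\alpha\beta}(\tilde\gamma)=\kappa\,c^{-g/2}\sum_{x\in(\alpha+L)/cL}
    e_c\big(aq(x)-\vprod{\beta,x}+dq(\beta)\big),
\end{equation}
where $\alpha,\beta$ stand for any representatives in $L'$. With \eqref{eq:mn}, it
shows that the summand of \eqref{eq:def} depends only on $d$ modulo $c$.

\subsection{Gauss sums}

We allow a modulus $Q$ to be negative. In that case sums run over residues modulo
$|Q|$, we still write $e_Q(x)=e(x/Q)$, and $\sqrt Q=i\sqrt{|Q|}$. For $(d,Q)=1$ let
$\sigma_d$ be the automorphism of $\Q(e(1/Q))$ that sends $e(1/Q)$ to $e(d/Q)$. The
facts below are classical; see \cite[Chapter~1]{BEW} or \cite[Chapter~3]{IK}.

If $Q\equiv0,1\pmod4$ is nonzero, then $\chi_Q$ is a real Dirichlet character modulo
$|Q|$, the field $\Q(e(1/Q))$ contains $\sqrt Q$, and
\begin{equation}\label{eq:galois}
    \sigma_d\big(\sqrt Q\big)=\chi_Q(d)\sqrt Q.
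\end{equation}
If $4\mid Q$, Gauss's evaluation is $\sum_{x(Q)}e_Q(-x^2)=(1-i)\sqrt Q$, for either
sign of $Q$. Apply $\sigma_d$, note that $1-i^d=(1-i)\ep_d$, and complete the square.
The result is
\begin{equation}\label{eq:gauss}
    \sum_{x(Q)}e_Q(2yx-dx^2)=(1-i)\sqrt Q\;\ep_d\,\chi_Q(d)\,e_Q(y^2\bar d)
    \qquad(y\in\Z,\ (d,Q)=1).
\end{equation}

Finally, the fundamental discriminants $D$ are the products of pairwise coprime
\emph{prime discriminants}, namely $-4$, $\pm8$, and $(-1)^{(p-1)/2}p$ for odd primes
$p$. For such $D$ the character $\chi_D$ is primitive, so
\begin{equation}\label{eq:primitive}
    \Big|\sum_{d(D)}\chi_D(d)e_D(dy)\Big|\leq|D|^{\frac12}\qquad(y\in\Z).
\end{equation}

\section{Proof of Theorem~\ref{thm:identity} and Proposition~\ref{prop:theta}}
\label{sec:proofs}

\subsection{Removing the lattice}

Put $M=Pc$. Given $d$ coprime to $M$, let $\bar d$ be an inverse of $d$ modulo $M$
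(not merely modulo $c$), and set
\[
    W(d)=\overline{\rho_{\alpha\beta}(\tilde\gamma)},\qquad
    \gamma=\begin{pmatrix}\bar d&(d\bar d-1)/c\\ c&d\end{pmatrix}.
\]
By \eqref{eq:shintani} we have $W(d)=\bar\kappa\,c^{-g/2}H(d)$, where
\[
    H(d)=\sum_{x\in(\alpha+L)/cL}
    e_c\big(-\bar d\,q(x)+\vprod{\beta,x}-d\,q(\beta)\big).
\]
By \eqref{eq:level}, each term of $H(d)$ is an $M$-th root of unity and depends on
$d$ and $\bar d$ only modulo $M$. So $W$ is a function on $(\Z/M\Z)^\times$.

\begin{lemma}\label{lem:period}
If $(u,M)=1$ and $u\equiv1\pmod P$, then $W(ud)=\chi_M(u)^g\,W(d)$.
\end{lemma}

\begin{proof}
Since $(u-1)\alpha\in L$ and $(u,c)=1$, the map $x\mapsto ux$ permutes
$(\alpha+L)/cL$. Making this substitution in $H(ud)$ and using
$\bar uu^2\equiv u\pmod M$, we find that
\[
    H(ud)=\sum_{x\in(\alpha+L)/cL}
    e_c\big(-u\bar d\,q(x)+u\vprod{\beta,x}-ud\,q(\beta)\big)=\sigma_u(H(d)).
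\]
On the other hand, $\bar\kappa$, $\sqrt P$, and (by \eqref{eq:field}) $W(d)$ all lie
in $F$, so $H(d)$ is $(\sqrt M)^g$ times an element of $F$. The automorphism
$\sigma_u$ fixes $F$ because $u\equiv1\pmod P$. Hence
$\sigma_u(H(d))=\chi_M(u)^gH(d)$ by \eqref{eq:galois}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Each unit modulo $c$ lifts to $\varphi(M)/\varphi(c)\geq\varphi(P)$ units modulo $M$.
We lift the sum \eqref{eq:def} and replace $d$ by $sd$, where $s=\eta\sgn\Delta$.
This gives
\begin{equation}\label{eq:lift}
    S_{\alpha,\beta}(m,n,c)=e^{-\pi ik/2}\,\frac{\varphi(c)}{\varphi(M)}
    \sum_{d(M)^\times}W(sd)\,e_M(4\eta m\bar d+4\eta nd).
\end{equation}
Let $\psi(d)=\ep_d\chi_M(d)$ if $g$ is odd, and $\psi(d)=1$ if $g$ is even. By
Lemma~\ref{lem:period}, the quotient $w(d)=W(sd)/\psi(d)$ depends only on $d$ modulo
$P$. It is thus a function on $(\Z/P\Z)^\times$, and $|w|\leq1$ by \eqref{eq:field}.
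Extend it by zero to $\Z/P\Z$ and expand it as
\[
    w(d)=\sum_{j(P)}\hat w(j)\,e_P(jd)=\sum_{j(P)}\hat w(j)\,e_M(jcd).
\]
Substituting $W(sd)=\psi(d)w(d)$ in \eqref{eq:lift} gives \eqref{eq:identity}, or its
analogue for even $g$, with $\lambda_j=e^{-\pi ik/2}\hat w(j)\varphi(c)/\varphi(M)$.
By Cauchy--Schwarz and Parseval,
\[
    \Big(\sum_{j(P)}|\hat w(j)|\Big)^2\leq P\sum_{j(P)}|\hat w(j)|^2
    =\sum_{d(P)}|w(d)|^2\leq\varphi(P),
\]
so $\sum_j|\lambda_j|\leq\varphi(P)^{-1/2}$.
\end{proof}

\subsection{The sums with the theta multiplier}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Let $t$ be the product of those prime discriminants in $D$ that are coprime to $M$.
Since $8\mid M$, we have $t\equiv1\pmod4$, and $D/t$ is a fundamental discriminant
dividing $M$. The substitution $d\mapsto td$ gives
\[
    K(Dv^2,n,M)=\chi_M(t)\,K\big((D/t)v^2,tn,M\big),
\]
and $(D/t)(tn)=Dn$. We may therefore assume that $D\mid M$.

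Put $Q=DM$, which has the same prime factors as $M$. For every integer $d$ let
\[
    G(d)=\sum_{x(Q)}e_Q(2Dvx-dx^2).
\]
If $(d,Q)=1$, then \eqref{eq:gauss} says that
$\chi_D(d)G(d)=(1-i)\sqrt Q\,\ep_d\chi_M(d)e_M(Dv^2\bar d)$. Multiplying by
$e_Q(Dnd)=e_M(nd)$ and summing, we obtain
\begin{equation}\label{eq:KG}
    (1-i)\sqrt Q\,|D|\,K(Dv^2,n,M)=\sum_{d(Q)^\times}\chi_D(d)\,G(d)\,e_Q(Dnd).
\end{equation}

Suppose that a prime $p$ divides both $d$ and $Q$. The shift $x\mapsto x+Q/p$ shows
that $G(d)=e_p(2Dv)G(d)$, so $G(d)=0$ unless $p\mid2Dv$. If $p\mid D$ then
$\chi_D(d)=0$. Thus $\chi_D(d)G(d)=0$ unless $p\mid 2v$, and the condition $(d,Q)=1$
in \eqref{eq:KG} can be relaxed to $(d,2v,M)=1$. We detect the latter by
$\sum_{u\mid(d,2v,M)}\mu(u)$, write $ud$ for $d$, and open $G$. The right side of
\eqref{eq:KG} becomes
\[
    \sum_{u\mid(2v,M)}\mu(u)\chi_D(u)\sum_{x(Q)}e_M(2vx)
    \sum_{d(Q/u)}\chi_D(d)\,e_{Q/u}\big(d(Dn-x^2)\big).
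\]
Here $Q/u=D\cdot(M/u)$. The shift $d\mapsto d+D$ shows that the innermost sum
vanishes unless $x^2\equiv Dn\pmod{M/u}$. There are $u|D|\,R(Dn,M/u)$ such $x$ modulo
$Q$. For each of them the innermost sum is $M/u$ times a sum of the form
\eqref{eq:primitive}, so its absolute value is at most $(M/u)|D|^{1/2}$. Hence
\[
    \sqrt{2M}\,|D|^{\frac32}\,|K(Dv^2,n,M)|
    \leq M|D|^{\frac32}\sum_{u\mid(2v,M)}\mu(u)^2\,R(Dn,M/u),
\]
which is the proposition.
\end{proof}

\end{document}
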